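\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\HH{\mathbb{H}}
\def\de{\partial}
\def\dd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\ee{\mathbf{e}}
\def\scalar#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}

\title{A vortex sheet proof of the zero-radius limit\\ for almost rigid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

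\begin{document}
\maketitle

\begin{abstract}
Meyer proved that toroidal bodies of fixed volume and circular cross-section, moving in an irrotational axisymmetric ideal fluid, follow systems of point vortex type as their thickness tends to zero. We give a short, self-contained proof of this theorem, for both scaling regimes and the same initial data, and of the wellposedness of the model. We write the velocity inside and outside the bodies as the field of a single vortex sheet. This yields a Lagrangian built from one integral operator on fixed circles, and all the asymptotics follow by freezing the coefficients of that operator. The proof also gives a rate of convergence.
\end{abstract}

\section{Introduction and main results}

An axisymmetric ideal flow without swirl is given by a velocity $u=(u_r,u_z)$ and a pressure $p$ on the half-plane $\HH=\{x=(r,z):r>0\}$ which solve
\begin{equation}\label{Euler}
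\de_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \div(ru)=0.
\end{equation}
Here the derivatives are planar. We write $\curl u=\de_ru_z-\de_zu_r$, $(a,b)^\perp=(-b,a)$, $e_R=(1,0)$ and $e_Z=(0,1)$.

A vortex ring of thickness $\eps$ travels along the axis at a speed of order $|\log\eps|$, and nearby rings are expected to interact like planar point vortices. Meyer \cite{Meyer} proved this for a model in which the rings are solid tori that can stretch but keep their volume and a circular cross-section. His proof treats three fields separately: a potential flow, a circulatory flow and a field inside the bodies. It uses weighted energy estimates, the method of reflections and boundary integral equations, and each field needs its own estimates for the derivatives with respect to the positions. We know of no other proof.

Our observation is that the three fields are easier to handle together. The total velocity is generated by a vortex sheet on the boundaries of the bodies, so it is governed by the single-layer operator $S$ of these boundaries.

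In Section \ref{Sec2} we show that the model is the Euler--Lagrange system of
\[
\cL(q,\dot q)=\max_\mu\Big(\scalar{\mu}{b_{\dot q}}-\frac12\scalar{\mu}{S\mu}\Big),
\]
where $\mu$ runs over the sheet densities with the given circulations and $b_{\dot q}$ is an explicit trigonometric polynomial. The computation is local to the bodies and needs no information on the pressure at infinity. In Section \ref{Sec3} we compare $S$ with a Fourier multiplier. This one comparison gives the asymptotics of $\cL$ and of all its derivatives. In Section \ref{Sec4} we pass to the limit in both regimes at once.

Several ideas come from earlier work. The comparison with a Fourier multiplier is used in \cite[Section 4]{Meyer} for the circulatory flow; see also \cite{MS} for steady ring-shaped sheets. The modulated energy of Section \ref{Sec4} is the one in \cite[Section 5]{Meyer}, which follows the planar analysis of Glass, Munnier and Sueur \cite{GMS}; see also \cite{GS}. That circulation around rigid bodies leads to a Lagrangian with a gyroscopic term goes back to Kelvin, see \cite[Chapter VI]{Lamb} and \cite{VKM}. Pairing the strength of a sheet with its displacement is familiar from the Hamiltonian theory of interfaces \cite{BB}. We use no result of these papers. Besides textbook analysis, we quote only the classical formulas for the Green function and the jump relation, both stated in Section \ref{SecRep}.

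A rigid loop without axial symmetry is studied in \cite{GMeS}. For leapfrogging rings made of fluid, which is a different problem, we refer to \cite{DPMW,DHLM,GHH}.

\subsection{The model}

We recall the model of \cite{Meyer}. Fix $v_1,\dots,v_k>0$ and $\eps>0$. For $q=(q_1,\dots,q_k)$ with $q_i=(R_i,Z_i)\in\HH$, let $B_i$ be the open disc bounded by
\[
X_i(\theta)=q_i+\rho_i(\cos\theta,\sin\theta),\qquad \rho_i=\eps\sqrt{\frac{v_i}{\pi R_i}},\qquad \theta\in\T=\R/2\pi\mathbb{Z}.
\]
Its volume $\int_{B_i}r\dd x=\eps^2v_i$ does not depend on $q$. Let $M\subset\R^{2k}$ be the open set of those $q$ for which the closed discs are disjoint and contained in $\HH$. The fluid occupies $\cF=\HH\setminus\bigcup_i\overline{B_i}$. We denote the outer normal of $B_i$ by $n$ and set $\tau=n^\perp$. Integrals over $\de B_i$ are taken with respect to arc length.

For $\xi\in\R^{2k}$ with components $\xi_i=(\xi_{R_i},\xi_{Z_i})$, let $\de_\xi$ be the derivative with respect to $q$ in the direction $\xi$. The corresponding normal velocity of $\de B_i$ is
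\[
\de_\xi X_i\cdot n=\xi_i\cdot n-\frac{\rho_i}{2R_i}\xi_{R_i}.
\]

\begin{condition}\label{Fluid}
The curve $q(t)\in M$ is $C^2$. The velocity $u$ is $C^1$ in $(t,x)$ up to the circles, is continuous up to the axis with $u_r=0$ there, and has $\int_\cF r|u|^2\dd x<\infty$. It satisfies \eqref{Euler} and $\curl u=0$ in $\cF$, and $u\cdot n=\dot X_i\cdot n$ on $\de B_i$.
\end{condition}

The circulations $\gamma_i=\int_{\de B_i}u\cdot\tau$ are then constant in time by Kelvin's theorem (integrate \eqref{Bernoulli} below over $\T$). They are prescribed, nonzero and independent of $\eps$.

The \emph{interior field} of $B_i$ is the unique solution of $\div(ru)=\curl u=0$ in $B_i$ with $u\cdot n=\dot X_i\cdot n$. For $\dot R_i=0$ it equals $\dot Z_ie_Z$. By reflection symmetry its energy therefore has the form
\begin{equation}\label{deff}
\frac12\int_{B_i}r|u|^2\dd x=\frac12f_i(R_i)\dot R_i^2+\frac12\eps^2v_i\dot Z_i^2,
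\end{equation}
which defines $f_i$. This function is smooth, by Lemma \ref{Sheet} and Proposition \ref{Rep} below.

\begin{condition}\label{Newton}
For every $i$,
\begin{align}
\eps^2v_i\ddot Z_i&=-\int_{\de B_i}rp\,n\cdot e_Z,\label{NewtonZ}\\
f_i(R_i)\ddot R_i+\frac12f_i'(R_i)\dot R_i^2&=-\int_{\de B_i}rp\Big(n\cdot e_R-\frac{\rho_i}{2R_i}\Big).\label{NewtonR}
\end{align}
\end{condition}

Adding a constant to $p$ does not change these integrals, because the volumes are fixed.

\subsection{Main results}

The following three theorems are those of \cite{Meyer}, with rates added to the last two.

\begin{theorem}\label{WP}
For all $q(0)\in M$ and $\dot q(0)\in\R^{2k}$, Conditions \ref{Fluid} and \ref{Newton} have a unique maximal solution $(q,u)$ with circulations $\gamma_i$. It is smooth, it satisfies $u,\nabla u,\de_tu\in L^2(\cF,r\dd x)$, and the total kinetic energy of the fluid and the bodies is constant. If its lifespan is finite, then $q$ leaves every compact subset of $M$.
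\end{theorem}

For the limit $\eps\to0$ we set $L=|\log\eps|$ and fix $(R_0,Z_0)\in\HH$. With a parameter $\lambda$ depending on the regime, the rescaled positions and time are given by
\[
q_i=(R_0,Z_0)+\frac{\tilde q_i}{\lambda},\qquad s=\lambda^2t.
\]
A prime on a curve denotes $\mathrm{d}/\mathrm{d}s$. The initial position $\tilde q(0)$ is a fixed point of
\[
D=\{y\in(\R^2)^k:\ y_i\neq y_j\text{ for }i\neq j\},
\]
and we write $\ee=(e_Z,\dots,e_Z)$.

\subsubsection{The first regime}

Here $\lambda=L^{1/2}$ and all $\gamma_i=1$. The limit system is
\begin{equation}\label{Sys1}
y_i'=\frac1{2\pi}\sum_{j\neq i}\frac{(y_i-y_j)^\perp}{|y_i-y_j|^2}+\frac{y_{R_i}}{4\pi R_0^2}e_Z.
\end{equation}
For two rings it has leapfrogging solutions \cite{JS}.

\begin{theorem}\label{Limit1}
Let $\bar y:[0,T)\to D$ solve \eqref{Sys1} with $\bar y(0)=\tilde q(0)$. Set $y=\tilde q+\frac{L^{1/2}}{4\pi R_0}s\,\ee$ and suppose that $y'(0)$ stays bounded as $\eps\to0$. Then for every $T'<T$ and all small $\eps$ the solution exists for $s\in[0,T']$, and on this interval
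\begin{equation}\label{MainEst}
|y'|\lesssim1,\qquad |y-\bar y|\lesssim\frac{\log\lambda}{\lambda}.
\end{equation}
In particular $y\to\bar y$ weakly$^*$ in $W^{1,\infty}_{loc}([0,T))$.
\end{theorem}

\begin{remark}
In the statement in \cite{Meyer}, the shift of the initial velocity is printed with $R_0^2$ in place of $R_0$. This is a misprint: the proof there uses $R_0$, and the conclusion forces $y'(0)$ to be bounded.
\end{remark}

\subsubsection{The second regime}

Here $\lambda=L$ and the $\gamma_i\neq0$ are arbitrary. The limit system, studied in \cite{MN}, is
\begin{equation}\label{Sys2}
y_i'=\frac1{2\pi}\sum_{j\neq i}\gamma_j\frac{(y_i-y_j)^\perp}{|y_i-y_j|^2}-\frac{\gamma_i}{4\pi R_0}e_Z.
\end{equation}

\begin{theorem}\label{Limit2}
Let $\bar y:[0,T)\to D$ solve \eqref{Sys2} with $\bar y(0)=\tilde q(0)$. Set $y=\tilde q$ and suppose that $y'(0)$ stays bounded as $\eps\to0$. Then the conclusions of Theorem \ref{Limit1} hold.
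\end{theorem}

\textbf{General notation}: The constants in $\lesssim$ do not depend on $\eps$. Through $X=(X_1,\dots,X_k)$ we identify functions on $\bigcup_i\de B_i$ with $k$-tuples of functions on $\T$. We write $H^m=H^m(\T)^k$ for integers $m\geq0$, and $\scalar{\mu}{\nu}=\sum_i\int_\T\mu_i\nu_i\dd\theta$. The projection $\Pi$ subtracts from each component its mean, and $H_0^m=\Pi H^m$. Traces from outside and inside the discs carry the signs $+$ and $-$, and $[g]=g^+-g^-$.

\section{Wellposedness of the system}\label{Sec2}

In this section $\eps$ is fixed and need not be small.

\subsection{Representation of $u$ by a vortex sheet}\label{SecRep}

The stream function of a circular vortex filament is \cite[Art.~161]{Lamb}
\begin{equation}\label{Green}
\begin{aligned}
G(x,x')&=\frac{rr'}{4\pi}\int_0^{2\pi}\frac{\cos\varphi\dd\varphi}{\sqrt{|x-x'|^2+2rr'(1-\cos\varphi)}}\\
&=\frac{\sqrt{rr'}}{2\pi}\Big(\Big(\frac2\kappa-\kappa\Big)\mathrm{K}(\kappa)-\frac2\kappa\mathrm{E}(\kappa)\Big),
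\qquad 1-\kappa^2=w:=\frac{|x-x'|^2}{|x-x'|^2+4rr'}.
\end{aligned}
\end{equation}
Each of the complete elliptic integrals $\mathrm{K},\mathrm{E}$ has the form $c_1(w)\log w+c_2(w)$ with $c_1,c_2$ analytic in $|w|<1$. At $w=0$ the pair $(c_1,c_2)$ equals $(-\frac12,\log4)$ for $\mathrm{K}$ and $(0,1)$ for $\mathrm{E}$ \cite[\S19.12]{DLMF}. Hence there are $P,Q\in C^\infty(\HH\times\HH)$ with
\begin{equation}\label{PQ}
G=-P\log|x-x'|+Q,\qquad P(x,x)=\frac r{2\pi},\qquad Q(x,x)=\frac r{2\pi}\big(\log(8r)-2\big).
\end{equation}

\begin{definition}
For $q\in M$ and $\mu\in C^\infty(\T)^k$ we set
\[
\psi(x)=\sum_j\int_\T G(x,X_j(\theta))\mu_j(\theta)\dd\theta,\qquad u=-\frac1r\nabla^\perp\psi,\qquad (S\mu)_i=\psi\circ X_i.
\]
We call $u$ the field of $\mu$, and write $\bar u=\frac12(u^++u^-)$ on the circles.
\end{definition}

The operator $S=S(q)$ is symmetric. Its kernel $S_{ij}(\theta,\theta')=G(X_i(\theta),X_j(\theta'))$ is smooth for $i\neq j$, while
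\begin{equation}\label{Sii}
S_{ii}=P\cdot\big(\chi(\theta-\theta')-\log\rho_i\big)+Q,\qquad \chi(\theta)=-\log|1-e^{\ii\theta}|=\sum_{l\geq1}\frac{\cos l\theta}{l},
\end{equation}
with $P$ and $Q$ evaluated at $(X_i(\theta),X_i(\theta'))$. The next three lemmas are standard potential theory, adapted to $G$.

\begin{lemma}\label{Sheet}
Let $u$ be the field of $\mu$.
\begin{itemize}
\item[a)] Off the circles $\div(ru)=\curl u=0$, and $u_r=0$ on the axis. In $\cF$ and in each $B_i$ the field is smooth up to the boundary, jointly in $x$ and in any parameters on which $q$ and $\mu$ depend smoothly. It is $O(|x|^{-2})$ at infinity, as are its derivatives.
\item[b)] On $\de B_i$ we have $[u]=\rho_i^{-1}\mu_i\tau$ and
\[
r\bar u^\perp=\sum_j\mathrm{p.v.}\!\int_\T\nabla_xG(\cdot,X_j(\theta'))\mu_j(\theta')\dd\theta'.
\]
\item[c)] We have $\scalar{\mu}{S\mu}=\int_\HH r|u|^2\dd x$, and this is positive unless $\mu=0$.
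\end{itemize}
\end{lemma}

\begin{proof}
a) By the first line of \eqref{Green}, the azimuthal field of size $\psi/r$ is the Newtonian potential in $\R^3$ of a divergence-free measure carried by the tori, and $u$ is minus its curl. This gives all the claims away from the circles. It also shows that $\psi$ vanishes on the axis and is bounded at infinity.

Near $\de B_i$ write $x=q_i+\rho_ie^\sigma(\cos\omega,\sin\omega)$. Up to a smooth term, $\psi(x)$ is the integral of $P(x,X_i(\theta))\mu_i(\theta)$ against
\[
-\log|e^{\sigma+\ii\omega}-e^{\ii\theta}|=-\max(\sigma,0)+\sum_{l\geq1}e^{-l|\sigma|}\frac{\cos l(\omega-\theta)}{l}.
\]
The Fourier coefficients in $\theta$ of $P\mu_i$ and of all its derivatives decay faster than any power. After integration the series can therefore be differentiated termwise, to any order, on $\sigma\geq0$ and on $\sigma\leq0$. So $\psi$ is continuous, and smooth from either side.

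b) For a smooth density $g$ on a circle, the Sokhotski--Plemelj relation \cite[Chapter 7]{Kress} says that $\int\frac{x-x'}{|x-x'|^2}g(x')$ has as its traces the principal value $\pm\pi gn$. The truncated integrals defining the principal value converge uniformly. By \eqref{PQ},
\[
\nabla_xG=-\frac{r'}{2\pi}\frac{x-x'}{|x-x'|^2}+O\big(1+\big|\log|x-x'|\big|\big),
\]
and the remainder contributes a continuous function. Hence $\nabla\psi^\pm$ is the principal value in the statement $\mp\frac{r\mu_i}{2\rho_i}n$. Since $\nabla\psi=ru^\perp$, both claims follow.

c) We integrate $r|u|^2=\div(r^{-1}\psi\nabla\psi)$ over $\cF$ and over the discs. By a) there is no contribution from the axis or from infinity, and by b) the circles contribute $\scalar{\mu}{S\mu}$. If $u=0$, then $\mu=0$ by b).
\end{proof}

\begin{lemma}\label{Kernel}
For $F_1,F_2\in C^\infty(\T^2)$, the operator with kernel $F_1(\theta,\theta')\chi(\theta-\theta')+F_2(\theta,\theta')$ maps $H^m(\T)$ to $H^{m+1}(\T)$ with norm at most $C_m\|(F_1,F_2)\|_{C^{2m+4}}$. If $F_1$ vanishes on the diagonal, it is bounded from $H^m(\T)$ to $H^{m+2}(\T)$.
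\end{lemma}

\begin{proof}
Expand $F_1$ and $F_2$ in double Fourier series. Convolution with $\chi$ or with $1$ gains one derivative, and multiplication by $e^{\ii l\theta}$ has norm $O((1+|l|)^m)$ on $H^m(\T)$. Summing gives the first claim. If $F_1$ vanishes on the diagonal, it is a smooth multiple of $e^{\ii(\theta-\theta')}-1$. The Fourier coefficients of $(e^{\ii\theta}-1)\chi(\theta)$ are $O(l^{-2})$, so the same argument gains two derivatives.
\end{proof}

\begin{lemma}\label{Inverse}
The operator $S:H^m\to H^{m+1}$ is smooth in $q\in M$, and $\Pi S:H^m_0\to H_0^{m+1}$ is invertible. For smooth $\mu$ with field $u$,
\begin{equation}\label{dS}
\frac12\scalar{\mu}{(\de_\xi S)\mu}=-\scalar{\mu}{r\det(\de_\xi X,\bar u)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Sii} and Lemma \ref{Kernel}, $S$ is smooth in $q$ and $\de_\xi S$ has the integrable kernel
\[
\de_\xi X_i(\theta)\cdot\nabla_xG+\de_\xi X_j(\theta')\cdot\nabla_{x'}G.
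\]
Integrate it against $\mu_i(\theta)\mu_j(\theta')$ over $|\theta-\theta'|>h$ and sum over $i,j$. The two terms contribute equally, since $G$ is symmetric. As $h\to0$, Lemma \ref{Sheet} b) gives $2\scalar{\mu}{\de_\xi X\cdot r\bar u^\perp}$, which proves \eqref{dS}.

Let $\tilde S=\Pi S\Pi+(1-\Pi)$. By Lemma \ref{Kernel}, up to an operator $H^m\to H^{m+2}$, both $S$ and $\tilde S$ equal the isomorphism $\mu\mapsto\frac r{2\pi}\big((1+\chi)*\mu\big)$ from $H^m$ to $H^{m+1}$. So $\tilde S$ is Fredholm of index zero, and its null space consists of smooth functions. This space is trivial by Lemma \ref{Sheet} c). Thus $\tilde S$ is invertible, and it commutes with $\Pi$.
\end{proof}

We set $N=(\Pi S|_{H_0^m})^{-1}\Pi:H^{m+1}\to H^m_0$. This operator is smooth in $q$, and it is symmetric because
\begin{equation}\label{Nsym}
\scalar{Ng}{h}=\scalar{Ng}{SNh}.
\end{equation}

To express the boundary condition we use the functions
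\begin{equation}\label{defb}
(b_\xi)_i=\xi_{R_i}\Big(\rho_i\Big(R_i-\frac{\rho_i^2}{2R_i}\Big)\sin\theta+\frac{\rho_i^2}{4}\sin2\theta\Big)-\frac{\xi_{Z_i}}2(R_i+\rho_i\cos\theta)^2.
\end{equation}
For constant $\xi,\eta\in\R^{2k}$ they satisfy
\begin{equation}\label{bid}
\de_\theta b_\xi=r\det(\de_\xi X,\de_\theta X),\qquad \de_\eta b_\xi-\de_\xi b_\eta=r\det(\de_\xi X,\de_\eta X).
\end{equation}
Indeed, both sides of the first identity equal $\rho_i(R_i+\rho_i\cos\theta)\,\de_\xi X_i\cdot n$. By antisymmetry it suffices to check the second for $\xi_i=e_Z$ and $\eta_i=e_R$, and then both sides equal $-r\,\de_{R_i}r$.

\begin{proposition}\label{Rep}
Let $\bar\mu$ be the constant density $\bar\mu_i=\gamma_i/2\pi$, and set
\[
\mu^\circ=\bar\mu-NS\bar\mu,\qquad \mu(q,\xi)=\mu^\circ+Nb_\xi.
\]
For every $C^2$ curve $q$ in $M$, the field $u$ of $\mu(q,\dot q)$ is the only velocity in $\cF$ which satisfies Condition \ref{Fluid} with circulations $\gamma_i$. In $B_i$ it is the interior field, and it solves \eqref{Euler} there as well, for some pressure.
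\end{proposition}

\begin{proof}
The density $\mu=\mu(q,\xi)$ is smooth in $(q,\xi,\theta)$, and by construction
\begin{equation}\label{mueq}
\Pi(S\mu-b_\xi)=0,\qquad\int_\T\mu_i\dd\theta=\gamma_i.
\end{equation}
Since $\de_\theta(S\mu)_i=\rho_ir\,u^\pm\cdot n$, the first equation and \eqref{bid} give $u^\pm\cdot n=\dot X_i\cdot n$. So $u$ is the interior field in $B_i$. By Stokes' theorem $u^-$ has no circulation, and hence $u^+$ has circulation $\gamma_i$ by Lemma \ref{Sheet} b).

As the circulations are constant, the integral of $\de_tu$ over any loop in $\cF$ or $B_i$ vanishes. Thus $\de_tu+(u\cdot\nabla)u=\de_tu+\frac12\nabla|u|^2$ is a gradient in each of these domains.

The difference $\tilde u$ of two admissible velocities has no curl and no circulation, so $\tilde u=\nabla\phi$ in $\cF$. Extend $\tilde u$ to the bodies by zero and $\phi$ as a locally Lipschitz function, and regard both as defined on $\R^3$. Then $\tilde u,\nabla\phi\in L^2(\R^3)$, and $\tilde u$ is weakly divergence-free because $\tilde u\cdot n=0$. By Plancherel's theorem, $0=\int\tilde u\cdot\nabla\phi=\int|\tilde u|^2$.
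\end{proof}

\subsection{Derivation of a Lagrangian for the system}

\begin{definition}
With $\mu=\mu(q,\xi)$ we set
\begin{equation}\label{defL}
\cL(q,\xi)=\scalar{\mu}{b_\xi}-\frac12\scalar{\mu}{S\mu}.
\end{equation}
\end{definition}

Using $\Pi S\mu^\circ=0$ and \eqref{Nsym}, we find $\cL=\frac12\cM\xi\cdot\xi+a\cdot\xi-W$, where
\begin{equation}\label{Coeff}
\cM\xi\cdot\eta=\scalar{Nb_\xi}{b_\eta},\qquad a\cdot\xi=\scalar{\mu^\circ}{b_\xi},\qquad W=\frac12\scalar{\mu^\circ}{S\mu^\circ}.
\end{equation}

\begin{theorem}\label{EL}
A $C^2$ curve $q$ in $M$, with the flow of Proposition \ref{Rep}, satisfies Condition \ref{Newton} if and only if it solves the Euler--Lagrange equations of $\cL$.
\end{theorem}

\begin{proof}
Step 1. We claim that along \emph{every} curve, \eqref{NewtonZ} and \eqref{NewtonR} hold with the interior pressure $p^-$ in place of $p=p^+$. Apply the transport formula
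\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_{B_i}rg\dd x=\int_{B_i}r(\de_t+u\cdot\nabla)g\dd x
\]
to $g=z$ and then to $g=u_z$. This gives $\eps^2v_i\dot Z_i=\int_{B_i}ru_z\dd x$ and then \eqref{NewtonZ} for $p^-$. The choice $g=\frac12|u|^2$ shows that the derivative of \eqref{deff} is $-\int_{\de B_i}rp^-\dot X_i\cdot n$. Subtracting $\dot Z_i$ times \eqref{NewtonZ} leaves $\dot R_i$ times \eqref{NewtonR}.

So \eqref{NewtonR} holds for $p^-$ whenever $\dot R_i\neq0$. Both of its sides are continuous functions of $(q,\dot q,\ddot q)$, and these can be prescribed freely. The claim follows.

Consequently Condition \ref{Newton} is equivalent to
\begin{equation}\label{Jump}
J(\xi):=\sum_i\int_{\de B_i}r[p]\,\de_\xi X_i\cdot n=0\qquad\text{for all }\xi\in\R^{2k}.
\end{equation}

Step 2. On either side of the circles, \eqref{Euler} and the symmetry of $\nabla u$ give
\begin{equation}\label{Bernoulli}
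\frac{\mathrm{d}}{\mathrm{d}t}\big(u(t,X)\cdot\de_\theta X\big)=\de_tu\cdot\de_\theta X+\de_\theta(u\cdot\dot X)=\de_\theta\Big(u\cdot\dot X-\frac12|u|^2-p\Big).
\end{equation}
We have $[u]\cdot\de_\theta X=\mu$ and $[\frac12|u|^2]=[u]\cdot\bar u$. Moreover $\bar u-\dot X=c\,\de_\theta X$ for some function $c$, since the normal components agree. The jump of \eqref{Bernoulli} therefore reads $\dot\mu=-\de_\theta(c\mu+[p])$. Testing with $b_\xi$ and using \eqref{bid}, we obtain
\begin{equation}\label{mudot}
\scalar{\dot\mu}{b_\xi}=\scalar{\mu}{r\det(\de_\xi X,\bar u-\dot X)}+J(\xi).
\end{equation}

Step 3. By \eqref{mueq}, the derivatives of $\mu(q,\xi)$ are mean-free and hence orthogonal to $b_\xi-S\mu$. So the first derivatives of \eqref{defL} can be computed with $\mu$ held fixed. With $\eta=\dot q(t)$ this gives
\[
\Big(\frac{\mathrm{d}}{\mathrm{d}t}\nabla_{\dot q}\cL-\nabla_q\cL\Big)\cdot\xi=\scalar{\dot\mu}{b_\xi}+\scalar{\mu}{\de_\eta b_\xi-\de_\xi b_\eta}+\frac12\scalar{\mu}{(\de_\xi S)\mu}.
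\]
Insert \eqref{mudot}, \eqref{bid} and \eqref{dS}. The determinants cancel, because $(\bar u-\dot X)+\dot X-\bar u=0$. What remains is $J(\xi)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{WP}]
If $\xi\neq0$, then $\Pi b_\xi\neq0$. So $\cM$ is positive definite by \eqref{Nsym} and Lemma \ref{Sheet} c), and the Euler--Lagrange equations form a smooth second-order ODE on $M$. Existence, uniqueness and regularity now follow from Theorem \ref{EL}, Proposition \ref{Rep} and Lemma \ref{Sheet} a).

The ODE conserves
\[
\frac12\cM\dot q\cdot\dot q+W=\frac12\scalar{\mu}{S\mu}=\frac12\int_\HH r|u|^2\dd x,
\]
which is the total kinetic energy. It bounds $\dot q$ whenever $q$ lies in a given compact subset of $M$, and this implies the last claim.
\end{proof}

\section{Convergence of the Lagrangian}\label{Sec3}

In this section all quantities are evaluated at $q_i=(R_0,Z_0)+y_i/\lambda$ and regarded as functions of $y\in D$. For $y$ in a compact subset of $D$ and small $\eps$ we have $q\in M$, and the distances between the discs are $\gtrsim1/\lambda$.

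We say that a function of $y$, with values in a Banach space, is $\cO(\eps^j)$ if the function \emph{and each of its $y$-derivatives} is, on every compact subset of $D$ and for small $\eps$, bounded by $\eps^j$ times some power of $L$. These orders add under products. For example, $\rho_i=\cO(\eps)$ and $\log\rho_i=\cO(1)$.

\subsection{The coefficients}

\begin{proposition}\label{Asym}
For fixed $\xi$ we have
\begin{align*}
\cM\xi\cdot\xi&=2\eps^2\sum_iv_i|\xi_i|^2+\cO(\eps^3),\\
a\cdot\xi&=-\frac12\sum_i\gamma_iR_i^2\xi_{Z_i}+\cO(\eps),\\
W&=\sum_i\frac{\gamma_i^2R_i}{4\pi}\Big(\log\frac{8R_i}{\rho_i}-2\Big)+\sum_{i<j}\gamma_i\gamma_jG(q_i,q_j)+\cO(\eps).
\end{align*}
\end{proposition}

\begin{proof}
Let $F$ be $P$ or $Q$ if $i=j$, and let $F=G$ if $i\neq j$. By \eqref{PQ}, each derivative of $F$ is bounded on $\overline{B_i}\times\overline{B_j}$ by a power of $L$. With $Y=(X_i(\theta)-q_i,X_j(\theta')-q_j)=\cO(\eps)$ we get
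\[
F(X_i(\theta),X_j(\theta'))-F(q_i,q_j)=\int_0^1Y\cdot\nabla F\big((q_i,q_j)+hY\big)\dd h=\cO(\eps)\quad\text{in }C^4(\T^2).
\]
By \eqref{Sii} and Lemma \ref{Kernel} it follows that $S=S^0+\cO(\eps)$ as operators $H^0\to H^1$, where
\[
S^0_{ii}=\frac{R_i}{2\pi}\Big(\chi(\theta-\theta')+\log\frac{8R_i}{\rho_i}-2\Big),\qquad S^0_{ij}=G(q_i,q_j)\quad(i\neq j).
\]

The operator $S^0$ maps constants to constants, and it multiplies $e^{\ii l\theta}$, $l\neq0$, on the $i$-th circle by $R_i/(2|l|)$. Hence $N^0=(\Pi S^0|_{H^0_0})^{-1}\Pi$ is the multiplier $2|l|/R_i$, and it is $\cO(1)$ as an operator $H^1\to H^0$. By a Neumann series $N$ is bounded as well, and $\de N=-N(\de S)N$ shows inductively that $N=\cO(1)$. Since $N^0S^0\bar\mu=0$, we conclude that
\[
N-N^0=N(S^0-S)N^0=\cO(\eps),\qquad \mu^\circ=\bar\mu-NS\bar\mu=\bar\mu+\cO(\eps).
\]
Finally, \eqref{defb} gives, in $H^1$,
\[
(b_\xi)_i=-\frac12R_i^2\xi_{Z_i}+\cO(\eps),\qquad (\Pi b_\xi)_i=\rho_iR_i(\xi_{R_i}\sin\theta-\xi_{Z_i}\cos\theta)+\cO(\eps^2).
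\]
We insert these expansions into \eqref{Coeff}, using $\scalar{Nb_\xi}{b_\xi}=\scalar{N\Pi b_\xi}{\Pi b_\xi}$ and $\pi\rho_i^2R_i=\eps^2v_i$.
\end{proof}

\subsection{The two regimes}

Let $U=L/(4\pi R_0)$ in the first regime and $U=0$ in the second. In both cases the curve $y$ of the theorems satisfies
\[
q_i(t)=(R_0,Z_0)+\frac{y_i(s)}\lambda-Ut\,e_Z,\qquad \dot q=\lambda y'-U\ee.
\]
Neither $S$ nor $b_\xi$ changes when $q$ is translated along $\ee$. Therefore $y$ solves the Euler--Lagrange equations of the autonomous Lagrangian
\begin{equation}\label{Lresc}
\frac\delta2\cM_\eps(y)y'\cdot y'+a_\eps(y)\cdot y'-W_\eps(y),\qquad\delta=\eps^2\lambda^2,
\end{equation}
where
\[
\cM_\eps=\eps^{-2}\cM,\qquad a_\eps=\lambda(a-U\cM\ee),\qquad W_\eps=W+Ua\cdot\ee-\frac{U^2}2\cM\ee\cdot\ee.
\]
Adding constants to $a_\eps$ and $W_\eps$ does not affect the equations.

\begin{proposition}\label{Conv}
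After suitable constants are added to $a_\eps$ and $W_\eps$, we have
\[
\|(\cM_\eps,a_\eps,W_\eps)-(\cM_0,a_0,W_0)\|_{C^2(K)}\lesssim\frac{\log\lambda}\lambda
\]
for every compact $K\subset D$. Here
\begin{gather*}
\cM_0\xi\cdot\xi=2\sum_iv_i|\xi_i|^2,\qquad a_0\cdot\xi=-R_0\sum_i\gamma_iy_{R_i}\xi_{Z_i},\\
W_0=-\frac{R_0}{2\pi}\sum_{i<j}\gamma_i\gamma_j\log|y_i-y_j|+\sum_ig_i,
\end{gather*}
with $g_i=-y_{R_i}^2/(8\pi R_0)$ in the first regime and $g_i=\gamma_i^2y_{R_i}/(4\pi)$ in the second.
\end{proposition}

\begin{proof}
The remainders in Proposition \ref{Asym}, and the terms containing $\cM\ee$, contribute $\cO(\eps)$. This proves the claim for $\cM_\eps$. It also proves it for $a_\eps$, since
\[
\frac\lambda2R_i^2=\frac\lambda2R_0^2+R_0y_{R_i}+\frac{y_{R_i}^2}{2\lambda}.
\]
A fixed smooth function on $\HH^k$, evaluated at $q$, differs from its value at $y=0$ by $O(1/\lambda)$ in $C^2(K)$. We apply this to $R_i(\log(8R_i/\rho_i)-2-L)$, which does not depend on $\eps$ as a function of $R_i$, and to $P$ and $Q$ in
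\[
G(q_i,q_j)=P(q_i,q_j)\big(\log\lambda-\log|y_i-y_j|\big)+Q(q_i,q_j).
\]
Up to a constant and an error $O(\lambda^{-1}\log\lambda)$, this leaves
\[
W_\eps=-\frac{R_0}{2\pi}\sum_{i<j}\gamma_i\gamma_j\log|y_i-y_j|+\sum_i\Big(\frac{\gamma_i^2L}{4\pi}R_i-\frac{\gamma_iU}2R_i^2\Big).
\]
In both regimes the last bracket is exactly $\gamma_i^2LR_0/(4\pi)+g_i$.
\end{proof}

\section{Passage to the limit}\label{Sec4}

\begin{proof}[Proof of Theorems \ref{Limit1} and \ref{Limit2}]
Fix $T'<T$, and choose $d>0$ so that the closed $d$-neighbourhood $K$ of $\bar y([0,T'])$ lies in $D$. Let $\eps$ be small. By Theorem \ref{WP} the solution continues as long as $y\in K$. Let $T_\eps$ be the first time at which $|y-\bar y|=d$, or $T_\eps=T'$ if there is no such time in $[0,T']$. We work on $[0,T_\eps]$.

For $\eps\geq0$ let $A_\eps$ be the antisymmetric matrix with entries $(A_\eps)_{\alpha\beta}=\de_\alpha(a_\eps)_\beta-\de_\beta(a_\eps)_\alpha$, where derivatives are now taken in $y$. We have $(A_0\xi)_i=R_0\gamma_i\xi_i^\perp$, so $A_0$ is invertible. By Proposition \ref{Conv}, the matrices $\cM_\eps$ are uniformly positive definite on $K$, the functions $\cM_\eps$, $A_\eps^{-1}$ and $V_\eps:=A_\eps^{-1}\nabla W_\eps$ are bounded in $C^1(K)$, and
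\begin{equation}\label{Vconv}
\sup_K|V_\eps-V_0|\lesssim\frac{\log\lambda}\lambda.
\end{equation}
Moreover,
\[
(V_0)_i=-\frac{(\nabla_{y_i}W_0)^\perp}{R_0\gamma_i}=\frac1{2\pi}\sum_{j\neq i}\gamma_j\frac{(y_i-y_j)^\perp}{|y_i-y_j|^2}-\frac{\de_{y_{R_i}}g_i}{R_0\gamma_i}e_Z
\]
is the right-hand side of \eqref{Sys1} or \eqref{Sys2}, respectively. The Euler--Lagrange equations of \eqref{Lresc} read
\begin{equation}\label{ODE}
\delta\,\Gamma=A_\eps(y'-V_\eps),\qquad\text{where}\quad\Gamma\cdot\xi=(\cM_\eps y')'\cdot\xi-\frac12(\de_\xi\cM_\eps)y'\cdot y'.
\end{equation}

Step 1. We bound the velocity. Antisymmetry of $A_\eps$ gives $\Gamma\cdot y'=\Gamma\cdot V_\eps$. Since $\Gamma\cdot y'=(\frac12\cM_\eps y'\cdot y')'$, this means that
\[
\Big(\frac12\cM_\eps y'\cdot y'-\cM_\eps y'\cdot V_\eps\Big)'=-\frac12(\de_{V_\eps}\cM_\eps)y'\cdot y'-\cM_\eps y'\cdot\de_{y'}V_\eps.
\]
The right-hand side is $O(|y'|^2)$, and $(\frac12\cM_\eps V_\eps\cdot V_\eps)'=O(|y'|)$. So the modulated energy $\mathcal{E}=\frac12\cM_\eps(y'-V_\eps)\cdot(y'-V_\eps)$ satisfies $\mathcal{E}'\lesssim1+\mathcal{E}$. As $\mathcal{E}(0)\lesssim1$ by hypothesis, Gronwall's inequality yields $|y'|\lesssim1$.

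Step 2. We compare the positions. By \eqref{ODE} and Step 1,
\[
y'=V_\eps(y)+\delta\big(A_\eps^{-1}\cM_\eps y'\big)'+O(\delta).
\]
We integrate this, subtract the equation $\bar y'=V_0(\bar y)$, and use Step 1 and \eqref{Vconv}. The segment from $\bar y(s)$ to $y(s)$ lies in $K$, so
\[
|y(s)-\bar y(s)|\lesssim\delta+\frac{\log\lambda}\lambda+\int_0^s|y-\bar y|.
\]
Gronwall's inequality gives $|y-\bar y|\lesssim\lambda^{-1}\log\lambda$ on $[0,T_\eps]$. For small $\eps$ this is less than $d$. Hence $T_\eps=T'$, and \eqref{MainEst} is proved.

Uniform convergence together with a uniform bound on $y'$ implies weak$^*$ convergence in $W^{1,\infty}([0,T'])$, and $T'<T$ was arbitrary.
\end{proof}

\end{document}
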